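\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,mathrsfs,enumerate,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pn}{\mathscr{P}_n}
\newcommand{\capa}{\operatorname{cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Lemma}[thm]{Lemma}

\title{Optimal decay rates in the Erd\H{o}s minimal area problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A_n(K)$ be the least area of $\{|p|<1\}$ over monic polynomials $p$ of degree $n$ with zeros in a compact set $K$ of capacity $t$. We find the optimal decay rates that hold for all $K$: they are $t^{-2n}$ when $t>1$ and $1/\log\log n$ when $t=1$. For $t>1$ we also obtain the exact asymptotics for smooth Jordan domains and segments, and show that Fekete polynomials can fail to be minimizers on a connected set.
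\end{abstract}
\maketitle

\section{Introduction}
For a complex polynomial $p$, write $\Lambda_p=\{z\in\C:|p(z)|<1\}$. Given a compact set $K\subset\C$, let $\Pn(K)$ consist of the monic polynomials of degree $n$ with every zero in $K$. With $m$ standing for planar Lebesgue measure, put
\[
A_n(K):=\inf_{p\in\Pn(K)}m(\Lambda_p).
\]
By Fatou's lemma, $m(\Lambda_p)$ is lower semicontinuous in the zeros of $p$, so the infimum is attained.

Our reference for potential theory is \cite{Ransford}. The potential of a measure $\mu$ is $U_\mu(z)=\int\log|z-w|\,d\mu(w)$. If $K$ has logarithmic capacity $t=\capa(K)>0$, we denote its equilibrium measure by $\nu$ and its Green function by $g=U_\nu-\log t$. Frostman's theorem gives $g\ge0$ everywhere.

Erd\H{o}s, Herzog and Piranian \cite[Problem 4]{EHP} asked whether $\inf_nA_n(K)=0$ whenever $t\ge1$. This is now known to be true. For $t>1$, after earlier work under a regularity hypothesis \cite{KLR1}, Ghosh and Ramachandran \cite[Theorems 3.1 and 3.3]{GR} proved that
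\begin{equation}\label{GRlaw}
A_n(K)=t^{-2n}e^{o(n)}.
\end{equation}
Their argument uses Fekete polynomials and gives the upper bound $O(n^5t^{-2n})$. For $t=1$ the question was settled by Krishnapur, Lundberg and Ramachandran \cite{KLR2} for sets with $C^2$ boundary, and by Tzachristas \cite{Tz} in general. Neither of these two proofs gives a rate. Rates are known for special sets. For instance, $A_n([-2,2])=O(1/n)$ by \cite{GR}, and $A_n(\overline\D)\asymp1/\log n$, the lower bound being from \cite{KLR2} and the upper bound due to Pendyala \cite{Pe}. This leaves two questions.
\begin{enumerate}[(I)]
\item When $t>1$, how large can the factor $e^{o(n)}$ in \eqref{GRlaw} be?
\item When $t=1$, is there a rate of decay valid for every $K$, and what is the best one?
\end{enumerate}

We answer both. Our main result, Theorem \ref{main}, states that every compact set of capacity $t>1$ satisfies
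\begin{equation}\label{law1}
A_n(K)\le(\pi+o(1))\,t^{-2(n-1)}.
\end{equation}
The order is the best possible: by Proposition \ref{cantor}, no prescribed factor tending to zero, however slowly, can be inserted on the right.

For connected sets we show in Theorem \ref{connected} that $A_n(K)\ge c\,n^{-1}t^{-2(n-1)}$ for large $n$, with $c>0$ absolute. This order is also the best possible, since
\[
A_n(K)\sim\frac{\pi}{n\,t^{2(n-1)}}\quad\text{for smooth Jordan domains},\qquad
A_n(K)\sim\frac{\pi}{4n\,t^{2(n-1)}}\quad\text{for segments}.
\]
Ghosh and Ramachandran asked whether Fekete polynomials minimize the area when $K$ is connected. We find that on a segment they miss the minimum by a factor tending to $4/\pi$.

The last section concerns (II). We prove that, with an absolute constant $C$,
\begin{equation}\label{law2}
A_n(K)\le\frac{C}{\log\log n}
\end{equation}
for every compact set of capacity one and all large $n$. This rate is attained by $\{|z^2-4|\le1\}$ along the odd degrees. Thus the disc is not the worst case, and rates other than $1/n$ and $1/\log n$ do occur, which answers another question raised in \cite[Section 4]{GR}.

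\section{\texorpdfstring{The order $t^{-2n}$ cannot be lowered}{The order cannot be lowered}}
We start with the example showing that \eqref{law1} has the right order. It is a Cantor set generated by a sequence of quadratic maps, of the kind studied by Goncharov \cite{Go}.

\begin{prop}\label{cantor}
Let $t>1$ and let $\varepsilon_n>0$ tend to $0$. There is a compact set $K$ with $\capa(K)=t$ such that $A_n(K)\ge\varepsilon_nt^{-2n}$ for infinitely many $n$.
\end{prop}

\begin{proof}
Integers $0=k_0<k_1<\cdots$, with $k_1\ge2$, will be chosen at the end. Set
\[
r_i=100^{2+i-k_\ell}\quad(k_\ell\le i<k_{\ell+1}),\qquad
\lambda_i=\frac{r_i}{r_{i-1}^2}\le\frac{100}{r_{i-1}}\le\frac1{100}\quad(i\ge1).
\]
Define $Q_0(z)=z$, $Q_{i+1}=Q_i^2-r_i^2$ and $E_i=\{|Q_i|\le2r_i\}$. On $E_{i+1}$ we have $r_i/2\le|Q_i|\le2r_i$, so these sets decrease. As $\capa(E_i)=(2r_i)^{2^{-i}}\to1$, the set $E=\bigcap E_i$ has capacity one. We take $K=tE$.

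Let $X_i$ be the zero set of $Q_i$, $i\ge1$. By induction, $Q_i$ has $2^i$ univalent inverse branches $\psi_x$, $x\in X_i$, on $\{|w|<r_{i-1}^2\}$, with disjoint images and $\psi_x(0)=x$. Put
\[
I_x=\psi_x(\{|w|\le2r_i\}),\qquad d(x)=\frac{2r_i}{|Q_i'(x)|}.
\]
The \emph{children} of $x$ are the two points $x',x''=\psi_x(\pm r_i)$ of $X_{i+1}$, and $I_x\cap E_{i+1}=I_{x'}\cup I_{x''}$. Koebe's one-quarter and distortion theorems, together with $Q_{i+1}'=2Q_iQ_i'$, give the following for $x\in X_i$.
\begin{enumerate}[(a)]
\item $d(x)\le8\lambda_i|x-y|$ for every $y\in X_i\setminus\{x\}$.
\item $I_x\subset B(x,2d(x))$, and $|z-x|=d(x)e^{O(\lambda_i)}$ on $\partial I_x$.
\item The children lie in $B(x,d(x))$, $|x'-x''|=d(x)e^{O(\lambda_i)}$, and $d(x'),d(x'')\le d(x)/100$.
\end{enumerate}
Also $|\log d(x)|=O(i^2)$, because $|Q_i'(x)|=\prod_{l<i}2|Q_l(x)|$.

Fix $\ell$, and let $k=k_{\ell+1}$, $n=2^k+1$ and $p\in\Pn(E)$. Constants may now depend on $k_\ell$ and $t$, but not on $k$, on $p$, or on later terms of the sequence. Note that
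\begin{equation}\label{lam}
\lambda_i\le100^{k_\ell-i}\quad(1\le i\le k),\qquad r_k=100^2.
\end{equation}
For $x\in X_i$, $1\le i\le k$, let $2^{k-i}+\kappa(x)$ be the number of zeros of $p$ in $I_x$. Then $\sum_{x\in X_i}\kappa(x)=1$ and $\kappa(x)=\kappa(x')+\kappa(x'')$. Set $M_i=\max_{X_i}|\kappa|$ and
\[
u(x)=(\kappa(x)-1)\log d(x)+\sum_{y\in X_i\setminus\{x\}}\kappa(y)\log|x-y|.
\]
We look for $x\in X_k$ with $\kappa(x)\ge1$ and $u(x)$ bounded above.

\textbf{Step 1:} We claim that for each $1\le i\le k$ there is $x\in X_i$ with $\kappa(x)\ge1$ and
\begin{equation}\label{start}
u(x)\le-2^{-i}M_i+O(i^2+2^iM_i\lambda_i).
\end{equation}
The function $V(z)=\sum_{y\in X_i}\kappa(y)\log|z-y|$ tends to $+\infty$ at infinity. Let $L$ be its minimum on $\{|Q_i|\ge2r_i\}$. Since $\prod_y(z-\psi_y(w))=Q_i(z)-w$, we have $\sum_yV(\psi_y(w))=\log|w|$. Hence
\[
L\le V(\psi_y(w))\le\log(6r_i)-(2^i-1)L\qquad(2r_i\le|w|\le6r_i).
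\]
The mean of $V\circ\psi_y$ over $|w|=\rho$ equals $\kappa(y)\log\rho$ plus a constant. Comparing $\rho=2r_i$ with $\rho=6r_i$ gives $M_i\le\log(6r_i)-2^iL$, so that $L\le-2^{-i}M_i+O(1)$.

Now $V$ is superharmonic outside those $I_x$ for which $\kappa(x)\ge1$. By the minimum principle, $V(z)\le L$ at a boundary point $z$ of one such $I_x$. By (a) and (b), $V(z)=u(x)+\log d(x)+O(2^iM_i\lambda_i)$. This proves \eqref{start}.

\textbf{Step 2:} If $x\in X_i$, $i<k$, and $\kappa(x)\ge1$, then some child $x'$ has $\kappa(x')\ge1$. By (a) and (c), $\log|x'-y'|=\log|x-y|+O(\lambda_i)$ for each child $y'$ of each $y\ne x$, while $\log|x'-x''|=\log d(x)+O(\lambda_i)$. Therefore
\begin{equation}\label{descent}
u(x')=u(x)+(\kappa(x')-1)\log\frac{d(x')}{d(x)}+O(2^iM_{i+1}\lambda_i).
\end{equation}
The middle term is at most $-(\kappa(x')-1)\log100\le0$.

\textbf{Step 3:} Let $j\ge1$ be the least index such that $M_i\le4^i$ for all $j<i\le k$. Since $M_k\le2^k$, we have $j<k$, and so $M_j\le2M_{j+1}\le8\cdot4^j$. Either $j=1$ or $M_j>4^j$. In both cases \eqref{start} and \eqref{lam} give a point of $X_j$ at which $\kappa\ge1$ and $u\le C$. Apply \eqref{descent} repeatedly. The errors add up to $O(\sum_{i<k}8^i\lambda_i)=O(1)$, and we reach $x\in X_k$ with
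\[
\kappa(x)\ge1,\qquad e^{u(x)}\le C\,100^{-\kappa(x)}.
\]
Let $z_1$ be a zero of $p$ in $I_x$, and let $|z-z_1|\le d(x)$. The other $\kappa(x)$ zeros in $I_x$ are within $5d(x)$ of $z$. The zeros in $I_y$, $y\ne x$, are within $(1+40\lambda_k)|x-y|$ of $z$. Thus, by \eqref{lam},
\begin{align*}
\Big|\frac{p(z)}{z-z_1}\Big|
&\le(1+40\lambda_k)^n(5d(x))^{\kappa(x)}\prod_{y\in X_k\setminus\{x\}}|x-y|^{1+\kappa(y)}\\
&=(1+40\lambda_k)^n\,5^{\kappa(x)}\,2r_k\,e^{u(x)}\le C.
\end{align*}
Since $d(x)\ge e^{-O(k^2)}\ge ct^{-n}$, the set $\{|p|<t^{-n}\}$ contains a disc of radius $ct^{-n}$. Every member of $\Pn(K)$ has the form $t^np(z/t)$. Hence $A_n(K)\ge c_\ell t^{-2n}$, where $c_\ell>0$ depends only on $k_\ell$ and $t$. It remains to choose $k_{\ell+1}$, inductively, so large that $\varepsilon_n\le c_\ell$ for $n=2^{k_{\ell+1}}+1$.
\end{proof}

\section{Main theorem}
\begin{thm}\label{main}
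Every compact set $K\subset\C$ with $\capa(K)=t>1$ satisfies
\[
\limsup_{n\to\infty}t^{2(n-1)}A_n(K)\le\pi.
\]
\end{thm}

Put $\delta_n=t^{-n/2}$. If $p$ is monic with simple zeros $z_1,\dots,z_n$, call $z_j$ \emph{crowded} when another zero lies at distance at most $\delta_n$ from it. Define
\[
a_j=\frac1{|p'(z_j)|},\qquad S(p)=\sum_{j=1}^na_j^2,\qquad S^*(p)=\sum_{z_j\text{ crowded}}a_j^2.
\]
The following lemma turns the area problem into one about these sums.

\begin{Lemma}\label{cover}
Suppose that $p_n\in\Pn(K)$ have simple zeros and $S(p_n)=O(t^{-2n})$. Then
\[
m(\Lambda_{p_n})\le(\pi+o(1))S(p_n)+O(S^*(p_n)).
\]
If there are no crowded zeros, then $m(\Lambda_{p_n})=(\pi+o(1))S(p_n)$.
\end{Lemma}

\begin{proof}
We have $a_j\le Ct^{-n}$ for all $j$. If $l$ other zeros are within $\delta_n$ of $z_j$, then
\[
t^n/C\le|p_n'(z_j)|\le t^{-nl/2}(1+\operatorname{diam}K)^n.
\]
So $l+1\le M$ for some $M$ independent of $n$.

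Let $z\in\Lambda_{p_n}$ not be a zero. The partial fraction expansion of $1/p_n$ gives $\sum_ja_j/|z-z_j|>1$. The zeros at distance more than $\delta_n/2$ from $z$ contribute at most $\eta_n:=2Cnt^{-n/2}=o(1)$. At most $M$ zeros remain. If only $z_j$ remains, then $|z-z_j|<a_j/(1-\eta_n)$. If several remain, they are all crowded, and one of them satisfies $|z-z_j|<Ma_j/(1-\eta_n)$. Adding the areas of these discs gives the upper bound.

If $z_j$ is not crowded and $|z-z_j|\le a_j$, then $|p_n(z)|\le|z-z_j|\,a_j^{-1}(1+a_j/\delta_n)^n$. The last factor is $1+o(1)$, uniformly in $j$. So, when there are no crowded zeros, $\Lambda_{p_n}$ contains the disjoint discs $B(z_j,(1-o(1))a_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the zeros at random from the orthogonal polynomial ensemble of $\nu$, that is, from the probability measure
\[
\frac1{Z_n}\prod_{j<k}|z_j-z_k|^2\,d\nu(z_1)\cdots d\nu(z_n).
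\]
Heine's formula states that $Z_n=n!\,h_0\cdots h_{n-1}$, where $h_k=\int|q_k|^2d\nu$ and $q_k$ is the monic orthogonal polynomial of degree $k$. Jensen's inequality and Frostman's theorem give the familiar bound
\[
\log h_k\ge2\int\log|q_k|\,d\nu=2\sum_{q_k(w)=0}U_\nu(w)\ge2k\log t.
\]
Multiplying the density by $a_n^2$ cancels exactly the factors that contain $z_n$. By symmetry, and since $\nu$ has no atoms, the random polynomial $p$ satisfies
\[
\mathbb E\,S(p)=\frac{nZ_{n-1}}{Z_n}=\frac1{h_{n-1}}\le t^{-2(n-1)}.
\]
In the same way $\mathbb E\,S^*(p)\le\beta_nt^{-2(n-1)}$, where $\beta_n$ is the supremum of the $\nu$-measure of a union of $n$ closed discs of radius $\delta_n$. Split such a union into $n$ disjoint sets of diameter at most $2\delta_n$. The Cauchy--Schwarz inequality gives, for large $n$,
\[
\beta_n^2\le n\,(\nu\times\nu)\{|z-w|\le2\delta_n\}
\le\frac{n}{\log(1/(2\delta_n))}\iint_{|z-w|\le2\delta_n}\log\frac1{|z-w|}\,d\nu(z)\,d\nu(w).
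\]
The fraction is bounded, and the integral tends to $0$ because $\nu$ has finite energy. So $\beta_n\to0$. By the two bounds on the expectations, some $p_n\in\Pn(K)$ with simple zeros satisfies
\[
S(p_n)+\beta_n^{-1/2}S^*(p_n)\le(1+\beta_n^{1/2})\,t^{-2(n-1)}.
\]
In particular $S^*(p_n)=o(t^{-2n})$, and Lemma \ref{cover} finishes the proof.
\end{proof}

We turn to connected sets, where the lower bound in \eqref{GRlaw} can also be made sharp.

\begin{thm}\label{connected}
Let $K$ be a connected compact set with $\capa(K)=t>1$, and put $\alpha_n=n\,t^{2(n-1)}A_n(K)$.
\begin{enumerate}[(i)]
\item We always have $\liminf\alpha_n\ge\pi/(16e^2)$.
\item If $K$ is a $C^\infty$ Jordan curve, or the closed domain bounded by one, then $\alpha_n\to\pi$.
\item If $K$ is a segment, then $\alpha_n\to\pi/4$.
\end{enumerate}
\end{thm}

Part (i) rests on a bound for discriminants. The use of Faber polynomials for this purpose is due to Pommerenke \cite{PoFaber}, whose estimate has a factor of order $\log n$ in place of $4e$.

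\begin{Lemma}\label{disc}
If $n\ge2$ and $z_1,\dots,z_n$ lie in a continuum of capacity $\tau$, then
\[
\prod_{j\ne k}|z_j-z_k|\le(4en)^n\tau^{n(n-1)}.
\]
\end{Lemma}

We postpone its proof until after that of the theorem.

\begin{proof}[Proof of Theorem \ref{connected}]
Let $\Psi(w)=tw+O(1)$ map $\{|w|>1\}$ conformally onto the unbounded component of $\C\setminus K$.

\textbf{Step 1:} Let $p_n$ be a minimizer. We show that $\Lambda_{p_n}$ stays very close to $K$. As in \cite{GR}, we use Pommerenke's inequality \cite{PoDeriv}: on a continuum of diameter $d$, a polynomial of degree $n$ satisfies $\max|p'|\le2en^2d^{-1}\max|p|$. For a component $G$ of $\Lambda_{p_n}$ of diameter $d$, this gives
\[
\pi\le\int_G|p_n'|^2\,dm\le4e^2n^4d^{-2}A_n(K).
\]
So $d=O(n^2t^{-n})$ by Theorem \ref{main}. The component contains a zero $a\in K$. The growth theorem, applied to the univalent function $t/(\Psi(1/\zeta)-a)$, gives
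\[
|\Psi(w)-a|\ge t(|w|-1)^2/|w|\ge t\log^2|w|.
\]
Thus $g(z)^2\le|z-a|/t$. For large $n$ it follows that
\[
\Lambda_{p_n}\subset K_n:=\{g\le n^{-2}\},
\]
and $K_n$ is a continuum of capacity $te^{1/n^2}$.

\textbf{Step 2:} We prove the lower bounds. The change of variables $w=p_n(z)$ yields
\begin{equation}\label{areaformula}
A_n(K)=\int_\D S(p_n-w)\,dm(w).
\end{equation}
For all but finitely many $w\in\D$, the polynomial $p=p_n-w$ has simple zeros $z_1,\dots,z_n\in K_n$. By the AM--GM inequality and Lemma \ref{disc},
\[
S(p)\ge n\prod_{j\ne k}|z_j-z_k|^{-2/n}\ge\frac{e^{-2/n}}{16e^2\,n\,t^{2(n-1)}}.
\]
This proves (i).

Next, if $q$ is monic of degree $n-1$, Lagrange interpolation gives $\sum_jq(z_j)/p'(z_j)=1$. By the Cauchy--Schwarz and Bernstein--Walsh inequalities,
\[
S(p)\ge\frac1{n\max_{K_n}|q|^2}\ge\frac{e^{-2/n}}{n\max_K|q|^2}.
\]
The least possible value of $\max_K|q|$ is $(1+o(1))t^{n-1}$ in case (ii), by the theorem of Faber and Widom \cite{Widom}. In case (iii) it is $2t^{n-1}$, by Chebyshev's theorem. So \eqref{areaformula} gives the lower bounds in (ii) and (iii).

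\textbf{Step 3:} We construct matching polynomials. In case (ii), $\gamma(s)=\Psi(e^{is})$ is a regular $C^\infty$ parametrization of the curve $\Gamma$, and it carries $ds/2\pi$ to $\nu$. Define $f(\gamma(s))=\log(|\gamma'(s)|/t)$, so that $\int f\,d\nu=0$. Extend $f$ harmonically to both sides of $\Gamma$ on the sphere. Then $f(\infty)=0$. The signed measure $\sigma=\Delta f/2\pi$ has total mass zero and a smooth density on $\Gamma$, and $U_\sigma=f$.

For large $n$, $\mu_n=\nu+\sigma/n$ is a probability measure with positive density. Reparametrize $\Gamma$ by $\gamma_n$, with the same orientation and starting point, so that $ds/2\pi$ is carried to $\mu_n$. Then $\gamma_n\to\gamma$ in $C^\infty$. Let $p$ have the zeros $z_j=\gamma_n(s_j)$, where $s_j=2\pi j/n$. The periodic functions
\[
L_n(s,s')=\log\Big|\frac{\gamma_n(s)-\gamma_n(s')}{e^{is}-e^{is'}}\Big|
\]
are bounded in $C^2$. The trapezoidal rule therefore gives $\sum_kL_n(s_j,s_k)=nU_{\mu_n}(z_j)+O(1/n)$. Since $\prod_{k\ne j}|e^{is_j}-e^{is_k}|=n$, we obtain, uniformly in $j$,
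\[
\log|p'(z_j)|=\log n+n\log t+f(z_j)-\log|\gamma_n'(s_j)|+o(1)=\log(nt^{n-1})+o(1).
\]
Thus $S(p)\sim n^{-1}t^{-2(n-1)}$.

In case (iii), take $K=[-2t,2t]$ and define $p\in\Pn(K)$ by $p(2t\cos\theta)=-4t^n\sin\theta\sin((n-1)\theta)$. Then $|p'|$ equals $2(n-1)t^{n-1}$ at the interior zeros and twice that at the endpoints. Thus $S(p)\sim(4n)^{-1}t^{-2(n-1)}$.

In both cases the zeros are at least $c/n^2$ apart, so Lemma \ref{cover} gives the upper bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{disc}]
Approximating from outside by level curves and rescaling, we may assume that the continuum is bounded by an analytic Jordan curve, with exterior map $\Psi(w)=w+O(1)$. Let $N=n-1$. The Faber polynomials $F_0=1,F_1,\dots,F_N$ are monic, and
\[
F_k(\Psi(w))=w^k+\sum_{l\ge1}\sqrt{k/l}\;b_{kl}\,w^{-l}\qquad(1\le k\le N).
\]
The Grunsky inequalities \cite[Chapter 3]{PoBook} state that $B=(b_{kl})$ has operator norm at most $1$. In $L^2(\nu)$, the Gram determinant of $F_0,\dots,F_N$ equals
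\[
N!\det(X+Y),\qquad X=\operatorname{diag}(1/k)_{k\le N},\quad Y=B\operatorname{diag}(1/l)_{l\ge1}B^*.
\]
Each of $X$ and $Y$ is within $1/i$ in norm of a matrix of rank less than $i$. Taking $i=\lceil j/2\rceil$, we see that the $j$th largest eigenvalue of $X+Y$ is at most $4/j$. So the Gram determinant is at most $4^N$.

If $\deg q\le N$, then $w^{-N}q(\Psi(w))$ belongs to $H^2$ of the exterior disc. On the circle $|w|^2=1+1/N$ we therefore have
\[
|q(\Psi(w))|^2\le\frac{|w|^{2N}}{1-|w|^{-2}}\|q\|_{L^2(\nu)}^2\le en\,\|q\|^2_{L^2(\nu)}.
\]
By the maximum principle the same bound holds on the continuum. Hence the orthonormal polynomials $\varphi_0,\dots,\varphi_N$ satisfy $\sum_k|\varphi_k(z_j)|^2\le en$. Hadamard's inequality now gives
\[
\prod_{j\ne k}|z_j-z_k|=|\det F_k(z_j)|^2\le4^N|\det\varphi_k(z_j)|^2\le(4en)^n.\qedhere
\]
\end{proof}

We can now answer the question about Fekete polynomials from the end of \cite[Section 3]{GR}. These are the members of $\Pn(K)$ whose zeros maximize $\prod_{j<k}|z_j-z_k|$.

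\begin{prop}
Let $K=[-2t,2t]$ with $t>1$, and let $f_n$ be its Fekete polynomials. Then $m(\Lambda_{f_n})/A_n(K)\to4/\pi$. In particular, $f_n$ is not a minimizer for any large $n$.
\end{prop}

\begin{proof}
Let $N=n-1$, and let $P_N$ be the Legendre polynomial, with leading coefficient $\ell_N\sim2^N/\sqrt{\pi N}$. By a theorem of Stieltjes \cite[Section 6.7]{Szego}, the Fekete polynomial of $[-1,1]$ is $f=(x^2-1)P_N'/(N\ell_N)$. Legendre's equation gives $f'=nP_N/\ell_N$. The zeros $x_j$ of $f$ are the nodes of the Lobatto quadrature rule, whose weights $2/(nNP_N(x_j)^2)$ add up to $2$. Therefore $S(f)=\ell_N^2N/n$, and
\[
S(f_n)=(2t)^{-2N}S(f)\sim\frac1{\pi n\,t^{2(n-1)}}.
\]
The Lagrange basis polynomials at Fekete points are bounded by $1$ on $K$, so by Markov's inequality these points are at least $c/n^2$ apart. Lemma \ref{cover} gives $m(\Lambda_{f_n})\sim n^{-1}t^{-2(n-1)}$. Now compare with Theorem \ref{connected}(iii).
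\end{proof}

We do not know whether $\alpha_n$ is bounded for every connected $K$. Nor do we claim that the constant $\pi$ in Theorem \ref{main} is optimal: Proposition \ref{cantor} excludes every common rate of improvement, but it leaves open whether $t^{2n}A_n(K)\to0$ for each individual $K$.

\section{Minimal lemniscate area when the capacity is one}
At capacity one we follow the plan of \cite{KLR2} and \cite{Tz}. One finds a harmonic function of $\nu$-mean zero that is positive off a small set, uses it to perturb $\nu$, and then discretizes. In \cite{Tz} the harmonic function comes from the Hahn--Banach theorem, with no control on its size. Here we construct it with bounds that do not depend on $K$. We discretize with independent random zeros, as was done for $t>1$ in \cite{KLR1}.

\begin{thm}\label{one}
There is an absolute constant $C$ such that every compact set $K$ with $\capa(K)=1$ satisfies
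\[
A_n(K)\le\frac C{\log\log n}\qquad(n\ge n_0),
\]
where $n_0$ depends only on the diameter of $K$.
\end{thm}

We need a holomorphic approximation to a step function. Functions of doubly exponential growth in a thin strip are used for related purposes in \cite{NPS,KLR2}.

\begin{Lemma}\label{step}
For all small $\eta>0$ there is a holomorphic function $E$ on $R=\{-1<\Re z<23,\ |\Im z|<24\}$ such that $|E|\le\exp(e^{200/\eta})$ on $R$, and
\[
|E(z)|\le\eta^2\ \text{ if }\Im z\le0,\qquad|E(z)-1|\le\eta^2\ \text{ if }\Im z\ge\eta.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{one}, assuming Lemma \ref{step}]
It suffices to prove the bound, with the same $C$ and $n_0$, for all sufficiently small closed $\varepsilon$-neighbourhoods of $K$. Indeed, we may then fix $n$, let $\varepsilon\to0$, and use compactness and Fatou's lemma. So we assume that $K$ is a union of closed discs with $1\le t=\capa(K)\le2$. The unbounded component $\Omega$ of $\C\setminus K$ is then regular for the Dirichlet problem, and $g$ is continuous and vanishes off $\Omega$. Let $G=\{g<1\}$.

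\textbf{Step 1:} We construct the harmonic function. The set $\{g\le1\}$ has capacity $et\le2e$. A projection of a compact set onto a line has length at most four times the capacity of the set \cite[Section 5.3]{Ransford}. So the projections $X$ and $Y$ of $G$ on the two axes are open sets of length less than $22$. We close up their gaps by setting
\[
T(x+iy)=|X\cap(-\infty,x)|+i\,|Y\cap(-\infty,y)|,
\]
where $|\cdot|$ denotes length. On $G$ the map $T$ is injective and is locally a translation. It is therefore holomorphic and area preserving, and it takes values in the square $[0,22]^2$.

Let $N=\lceil22/\eta\rceil$. For $-1\le k<N$, define harmonic functions on $G$ by
\[
f_k(z)=\Re\big[E(T(z)-ik\eta)-E(T(z)-i(k+1)\eta)\big].
\]
Their sum telescopes and is at least $1-2\eta^2$. Hence, for small $\eta$, some $k$ satisfies $\int f_k\,d\nu\ge\eta/30$. On the other hand, $|f_k|\le2\eta^2$ outside the set $\Sigma=\{z\in G:k\eta<\Im T(z)<(k+2)\eta\}$, and $m(\Sigma)\le44\eta$. So $h=\int f_k\,d\nu-f_k$ satisfies
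\[
\int h\,d\nu=0,\qquad h\ge\frac\eta{60}\ \text{ on }G\setminus\Sigma,\qquad|h|\le B:=4\exp(e^{200/\eta})\ \text{ on }G.
\]

\textbf{Step 2:} We perturb $\nu$. Let $H$ be continuous on the sphere, equal to $h$ on $\C\setminus\Omega$, and harmonic in $\Omega\cup\{\infty\}$. Then $|H|\le B$ and $H(\infty)=\int h\,d\nu=0$. Put $u=g+H/(2B)$. The continuous function
\[
u-\frac h{2B}=g+\frac{H-h}{2B}
\]
vanishes on $G\setminus\Omega$, is harmonic on $G\cap\Omega$, and has nonnegative lower limits on $\partial G$, where $g=1$. By the minimum principle it is nonnegative on $G$, and it is consequently subharmonic there.

Thus $u$ is subharmonic in $\C$ and harmonic off $\partial\Omega\subset K$, and $u(z)=\log|z|-\log t+o(1)$ at infinity. By the Riesz decomposition, $u+\log t=U_\mu$ for a probability measure $\mu$ on $K$. Since $u\ge h/(2B)$ on $G$ and $u\ge1/2$ off $G$,
\[
U_\mu\ge\tau:=\frac\eta{120B}\qquad\text{on }\C\setminus\Sigma.
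\]

\textbf{Step 3:} Let $p$ be monic with $n$ independent zeros of law $\mu$. For $z\notin\Sigma$, the mean of $\log|p(z)|$ is at least $n\tau$, so Chebyshev's inequality gives
\[
\mathbb P(|p(z)|<1)\le\frac1{n\tau^2}\int\log^2|z-w|\,d\mu(w).
\]
Every point of $\Lambda_p$ is within distance $1$ of $K$. Integrating over such $z$, we get
\[
A_n(K)\le\mathbb E\,m(\Lambda_p)\le44\eta+\frac{C_1}{n\tau^2},
\]
where $C_1$ depends only on an upper bound for the diameter of $K$. Take $\eta=400/\log\log n$. Then $B=4e^{\sqrt{\log n}}$, so $\tau\ge n^{-1/4}$ for large $n$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
The entire function $\phi(\zeta)=\pi^{-1/2}\int_0^\infty e^{-(\zeta+s)^2}ds$ satisfies $\phi(\zeta)+\phi(-\zeta)=1$, and $|\phi(\zeta)|\le|e^{-\zeta^2}|$ when $\Re\zeta\ge0$. Put $\Theta(z)=\phi(\zeta)$ with $\zeta=e^{\pi(z+2)/\eta}$. On $R$ we have $e^{\pi/\eta}\le|\zeta|\le e^{25\pi/\eta}$ and $\arg\zeta=\pi\Im z/\eta$. Hence $|\Theta|\le1+\exp(e^{50\pi/\eta})$ on $R$, and for small $\eta$,
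\[
|\Theta|\le\eta^4\ \text{ if }0\le\Im z\le\eta/8,\qquad|\Theta-1|\le\eta^4\ \text{ if }7\eta/8\le\Im z\le\eta.
\]
Using smooth cutoffs in these two strips, glue $\Theta$ to the constant $0$ below and to the constant $1$ above. The resulting function $F$ equals $0$ for $\Im z\le0$ and $1$ for $\Im z\ge\eta$, and $\bar\partial F=O(\eta^3)$ on $R$. The function
\[
E(z)=F(z)-\frac1\pi\int_R\frac{\bar\partial F(w)}{z-w}\,dm(w)
\]
is holomorphic on $R$ and differs from $F$ by $O(\eta^3)$.
\end{proof}

Finally, we show that the rate in Theorem \ref{one} cannot be improved, even for sets with analytic boundary. The obstruction is that an odd number of zeros cannot be shared equally between two components.

\begin{thm}\label{odd}
Let $K=\{z:|z^2-4|\le1\}$, which has capacity one. There are $c,C>0$ such that, for large $n$,
\[
A_n(K)\ge\frac c{\log\log n}\ \text{ if $n$ is odd},\qquad A_n(K)\le\frac C{\log n}\ \text{ if $n$ is even}.
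\]
\end{thm}

The lower bound relies on the following result of Nazarov, Polterovich and Sodin, which was applied to lemniscates in \cite{KLR2}.

\begin{thm}[{\cite[Theorem 2.2]{NPS}}]\label{nps}
Let $v\not\equiv0$ be harmonic near $\overline\D$ with $v(0)=0$, and let $\beta=\log(\max_{|w|\le1}|v|/\max_{|w|\le1/2}|v|)$. Then $m(\{v>0\}\cap\D)\ge c/\log\max(\beta,3)$, where $c>0$ is absolute.
\end{thm}

\begin{proof}[Proof of Theorem \ref{odd}]
Put $\zeta(w)=\sqrt{4+w}$, so that the components of $K$ are $K_\pm=\pm\zeta(\overline\D)$. If $n$ is even, \cite[Theorem 1.1]{Pe} gives $q\in\mathscr P_{n/2}(\overline\D)$ with $m(\Lambda_q)\le C/\log n$. Since $\Lambda_q\subset2\D$, where $\zeta'$ is bounded, the polynomial $q(z^2-4)$ gives the upper bound.

Now let $n$ be odd, and let $p\in\Pn(K)$ have zeros $z_j$. All constants below are independent of $n$ and $p$. Let $h_\pm$ be the Poisson integral in $\D$ of $b_\pm(\theta)=\log|p(\pm\zeta(e^{i\theta}))|$. By subharmonicity, $\log|p(\pm\zeta(w))|\le h_\pm(w)$. As $|\zeta'|^2\ge1/20$ on $\D$, it follows that
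\begin{equation}\label{reduce}
m(\Lambda_p)\ge\tfrac1{20}\,m(\{h_\pm<0\}).
\end{equation}
We have $|p(\zeta(w))p(-\zeta(w))|=\prod_j|w-(z_j^2-4)|$ with $|z_j^2-4|\le1$. Therefore
\begin{equation}\label{meanzero}
h_+(0)+h_-(0)=0.
\end{equation}
Also $h_\pm\le n\log5$. By \eqref{meanzero} and Harnack's inequality, $|h_\pm|\le C_sn$ on $\{|w|\le s\}$ for each $s<1$.

\textbf{Step 1:} We show that one of $h_\pm$ takes a value below $-c$ well inside $\D$. Let $\omega$ be continuous on the sphere, equal to $\pm1$ on $K_\pm$, and harmonic elsewhere. By symmetry $\omega(\infty)=0$, so $\omega=U_\sigma$ for the signed measure $\sigma=\Delta\omega/2\pi$ on $\partial K$. In the parameter $\theta$ on $\partial K_\pm$, write $d\sigma=\rho_\pm(\theta)\,d\theta/2\pi$. By the reflection principle, $\rho_\pm$ are real analytic. So there is $r<1$ such that their Fourier coefficients satisfy $|\hat\rho_\pm(k)|\le Cr^{2|k|}$.

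The number $\int\log|p|\,d\sigma=\sum_j\omega(z_j)$ is an odd integer. Since $|\hat b_\pm(k)|\le r^{-|k|}\max_{|w|=r}|h_\pm|$, Parseval's identity gives
\begin{equation}\label{parity}
1\le\Big|\sum_\pm\sum_k\hat b_\pm(k)\hat\rho_\pm(-k)\Big|\le C\max_\pm\max_{|w|=r}|h_\pm|.
\end{equation}
Fix $r'\in(r,1)$. If both $h_\pm\ge-\varepsilon$ on $\{|w|\le r'\}$, then $h_\pm(0)\le\varepsilon$ by \eqref{meanzero}, and Harnack's inequality gives $|h_\pm|\le C\varepsilon$ on $\{|w|\le r\}$. For small $\varepsilon$ this contradicts \eqref{parity}. So one of the two functions, say $h$, is at most $-c$ somewhere in $\{|w|\le r'\}$.

\textbf{Step 2:} If $h<0$ throughout $\{|w|\le r'\}$, then \eqref{reduce} finishes the proof. Otherwise $h(w_1)=0$ for some $|w_1|\le r'$. Put
\[
v(w)=-h\Big(\frac{w+w_1}{1+\overline{w_1}w}\Big),
\]
and let $J(s)$ be the $L^2$ mean of $v$ on $|w|=s$. By Step 1 and the Poisson formula, $J(s_1)\ge c$ for some fixed $s_1\in(1/4,1)$. For fixed $s_2\in(s_1,1)$ we have $J(s_2)\le Cn$. Since $\log J(s)$ is convex in $\log s$, it follows that $J(1/4)\ge n^{-C}$. Consequently
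\[
\log\frac{\max_{|w|\le1/2}|v|}{\max_{|w|\le1/4}|v|}\le C\log n.
\]
Theorem \ref{nps}, applied to $v(w/2)$, gives $m(\{v>0\})\ge c/\log\log n$. The M\"obius map above distorts area by a bounded factor, so the lower bound follows from \eqref{reduce}.
\end{proof}

\end{document}
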